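\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\begin{center}
{\Large\bf Horizon topology of Kaluza-Klein black holes}
\vskip 0.1in
{\Large\bf in a collapsing universe}
\vskip 0.2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Antitrust law bans some practices outright and judges others case by case. Kastor, Sorbo and Traschen found approximate and numerical evidence that a light charged black hole in a collapsing five dimensional Kaluza-Klein universe does not merge with itself around the circle, and attributed this ``Clayton effect'' to cosmic censorship. We prove that the ban is outright. On every cosmological time slice of a five dimensional Kastor-Traschen spacetime, with or without a compact direction, every stable apparent horizon is a $3$-sphere. The number, masses and positions of the black holes are arbitrary, and no symmetry is assumed. The theorem is sharp in two ways. In every dimension $D\ge6$ a light Kaluza-Klein black hole does acquire a black string apparent horizon, and in $D=5$ one can be found on suitably tilted slices. We also show that the five dimensional solution has a visible singularity and no region to which light escapes, so that the effect is not an instance of cosmic censorship.
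\end{abstract}

\section{Introduction}

American antitrust law has two kinds of prohibition. Some practices are illegal \emph{per se}, whoever engages in them. Others are weighed according to the size and circumstances of the firms involved. In this paper we ask which kind governs a forbidden merger of black holes.

The merger was considered by Kastor, Sorbo and Traschen \cite{KST}. They took the cosmological multi-black hole solutions of \cite{KT,London} in five dimensions and arranged the centers periodically on a line. The result is one charged black hole in a collapsing Kaluza-Klein-deSitter (KKdS) universe. One expects its horizon to close up around the shrinking circle, changing from $S^3$ to $S^2\times S^1$. For small mass, using near and far field approximations and a numerical search among rotationally symmetric surfaces, they found no such black hole apparent horizon. They conjectured that none forms, because the uniform string into which the system would settle is singular, and called this the Clayton effect.

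General results on horizon topology do not decide the matter. The Galloway-Schoen theorem \cite{GS} allows $S^2\times S^1$. So does its recent refinement by Li and Zhang \cite{LZ} for time symmetric data. That topology is excluded for stable minimal hypersurfaces when the ambient bi-Ricci curvature is positive \cite{SYe}, but the KKdS slices do not meet this condition, since their scalar curvature vanishes half way around the circle. Studies of mergers in Kastor-Traschen spacetimes have concentrated on particular configurations and are largely numerical \cite{BHKT,NSH,Yoo,KITY}. For a ring shaped source, Kimura \cite{Kimura} found event horizons whose sections are in fact $S^2\times S^1$.

Our main result, Theorem~\ref{main}, proves that the wrapped apparent horizon never forms, and does so without the restrictions made in \cite{KST}. In five dimensions every black hole apparent horizon on a cosmological slice is a $3$-sphere. This holds for any distribution of sources, any positive cosmological constant and any time, including times after the scale factor has passed through zero. Black strings and black rings are thus both excluded. The proof combines the weighted geodesic method of Schoen and Yau \cite{SY} and Shen and Ye \cite{SYe} with a closed geodesic argument in the style of Synge \cite{Synge}. Two further observations make it work. First, because the metric function is harmonic, stability implies an inequality that involves only the \emph{Euclidean} shape of the horizon and the Hubble rate. Second, the holonomy that obstructs Synge's argument in odd dimensions can be controlled by Fenchel's bound on the total curvature of a closed curve.

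The explanation proposed in \cite{KST}, on the other hand, does not hold up. The uniform string is singular in every dimension, yet we prove that for all $D\ge 6$ a light KKdS black hole does acquire a wrapped apparent horizon. In $D=5$, moreover, the absence of a merger does not keep the singularity hidden.

Section~\ref{metrics} presents the spacetimes. In section~\ref{apparent} we derive the stability condition and an area bound, and examine two limiting cases. Section~\ref{five} contains the five dimensional results. In section~\ref{limits} we turn to higher dimensions, other slicings and cosmic censorship. Some estimates of lattice sums are left to the appendix.

\section{Kaluza-Klein-deSitter black holes in $D$ dimensions}\label{metrics}

Write $D=m+3$ with $m\ge2$, and $\Lambda=(m+1)(m+2)H^2/2$ with $H>0$. The collapsing Einstein-Maxwell solutions of \cite{KT,London} are
\begin{equation}
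ds^2=-U^{-2}dt^2+a^2U^{2/m}\,d\vec x\cdot d\vec x,\qquad U=1+\frac{f(\vec x)}{a^m},\qquad a=e^{-Ht},
\end{equation}
with gauge potential proportional to $dt/U$. The function $f$ is harmonic on a flat base, which we take to be $\R^{m+2}$ or $\R^{m+1}\times S^1$. A black hole of mass parameter $M_i>0$ corresponds to a pole $M_i/|\vec x-\vec x_i|^m$. Using $\sigma=a^m$ as the time coordinate gives
\begin{equation}\label{metric}
ds^2=-\frac{d\sigma^2}{(mHV)^2}+V^{2/m}\,d\vec x\cdot d\vec x,\qquad V=\sigma+f .
\end{equation}
Note that $\sigma$ decreases toward the future. We call the surfaces of constant $\sigma$ \emph{cosmological slices}. When $f>0$ the slice $\sigma=0$, which is $t=\infty$, is regular and is reached in finite proper time. As in \cite{BHKT}, we therefore work on the whole region $V>0$, whereas the analysis in \cite{KST} was restricted to $\sigma>0$. The Maxwell invariant is
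\begin{equation}\label{Fsq}
F_{ab}F^{ab}\propto V^{-2-2/m}\,|\partial f|^2 ,
\end{equation}
where $\partial$ is the flat gradient. The boundary $V=0$ is thus singular wherever $\partial f\neq0$.

The KKdS black hole has one pole on $\R^{m+1}\times S^1$,
\begin{equation}\label{array}
f=\sum_{j=-\infty}^{\infty}\frac{M}{\left(\rho^2+(w+jL)^2\right)^{m/2}},
\end{equation}
where $w\equiv w+L$ and $\rho$ is the distance from the axis. We write $r^2=\rho^2+w^2$. Measuring $\vec x$ in units of $L$ and $\sigma$ in units of $M/L^m$ shows that, up to an overall scale, the geometry depends only on
\begin{equation}
\epsilon=MH^m .
\end{equation}
For $\rho\gg L$ the sum approaches the potential of a uniform string,
\begin{equation}\label{string}
f_0=\frac{\mu}{\rho^{m-1}},\qquad \mu=\frac{\nu_mM}{L},\qquad \nu_m=\int_{-\infty}^\infty\frac{dz}{(1+z^2)^{m/2}} .
\end{equation}
We say that a set \emph{wraps} if it contains a loop with nonzero winding number around $S^1$.

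\section{Apparent horizons}\label{apparent}

Let $\Sigma$ be a smooth, closed, connected hypersurface in a spatial slice, with a choice of normal direction that we call outgoing. It is embedded unless we say otherwise. Following \cite{KST}, we call $\Sigma$ an apparent horizon if its outgoing null expansion $\theta$ vanishes. It is \emph{stable} if some deformation within the slice, everywhere strictly outgoing, has $\delta\theta\ge0$. It is \emph{strictly stable} if one has $\delta\theta>0$ \cite{AMS}. In \cite{KST} a horizon is identified as being of black hole type, rather than deSitter type, when $\theta$ passes from negative values inside to positive values outside. Any such horizon is stable. We will accordingly use \emph{black hole horizon} to mean any stable apparent horizon.

\subsection{Stability in terms of the flat base}

We measure all quantities on $\Sigma$ with the flat metric of the base. Let $n$ be the unit normal, $A$ the second fundamental form and $k$ its trace, with $k>0$ for a round sphere with outward normal. The symbols $\nabla$, $\Delta$, $\Ric$ and $dS$ refer to the metric induced on $\Sigma$ by the base. The physical area is then $\mathcal A=\int V^\gamma dS$, where we define
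\begin{equation}
\gamma=\frac{m+1}{m},\qquad \phi=\log V,\qquad \phi_n=n\cdot\partial\phi,\qquad \eta=HV^{1/m}>0 .
\end{equation}
A cosmological slice has metric $h_{ab}=V^{2/m}\delta_{ab}$ and extrinsic curvature $-Hh_{ab}$. The conformal transformation of the mean curvature gives
\begin{equation}\label{theta}
V^{1/m}\,\theta=k+\gamma\phi_n-(m+1)\eta .
\end{equation}

Now displace an apparent horizon by $u\,n$. The three terms vary according to
\[
\delta k=-\Delta u-|A|^2u,\qquad
\delta\phi_n=u\,\partial^2\phi(n,n)-\nabla\phi\cdot\nabla u,\qquad
\delta\eta=\frac{\eta\,\phi_n u}{m}.
\]
Since $V$ is harmonic, the flat Laplacian of $\phi$ is $-|\partial\phi|^2$. Splitting this into tangential and normal parts, we have
\begin{equation}\label{harmonic}
-\partial^2\phi(n,n)=\Delta\phi+k\phi_n+|\nabla\phi|^2+\phi_n^2 .
\end{equation}
It follows that
\begin{equation}\label{L}
V^{1/m}\,\delta\theta=-\Delta u-\gamma\nabla\phi\cdot\nabla u-\left(q+\gamma\Delta\phi+\gamma|\nabla\phi|^2\right)u,
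\end{equation}
where $q=|A|^2+\gamma\phi_n(\phi_n+k+\eta)$. The condition $\theta=0$ gives $\gamma\phi_n=(m+1)\eta-k$ and $\phi_n+k+\eta=(m+1)\eta+k/(m+1)$. Hence
\begin{equation}\label{q}
q=|A|^2-\frac{k^2}{m+1}+(m+1)^2\eta^2-m\,\eta\,k .
\end{equation}

If $\Sigma$ is stable, then (\ref{L}) is non-negative for some $u>0$. Divide by $u$, use $\Delta u/u=\Delta\log u+|\nabla\log u|^2$, and set $\zeta=\log u+\gamma\phi$. This yields the inequality on which our results rest,
\begin{equation}\label{basic}
-\Delta\zeta\ \ge\ q+|\nabla\zeta|^2-\gamma\,\nabla\zeta\cdot\nabla\phi+\gamma|\nabla\phi|^2 .
\end{equation}

A first consequence is an area bound, analogous to the four dimensional bounds of \cite{HSN,Simon}.

\begin{proposition}\label{area}
Let the sources of $f$ be point masses. A black hole horizon on a cosmological slice encloses a total mass $M_\Sigma>0$, its outgoing normal points out of the bounded region it encloses, and
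\begin{equation}
\mathcal A\le \frac{m\,\Omega_{m+1}M_\Sigma}{H},
\end{equation}
where $\Omega_{m+1}$ is the area of the unit $(m+1)$-sphere.
\end{proposition}

\begin{proof}
Multiply (\ref{basic}) by $V^{2-\gamma}$ and integrate by parts to get
\[
\int V^{2-\gamma}\left(q+|\nabla\zeta-\nabla\phi|^2+\tfrac1m|\nabla\phi|^2\right)dS\le0 .
\]
From $|A|^2\ge k^2/(m+1)$ and $\theta=0$ we have $q\ge(m+1)(\eta^2+\eta\phi_n)$. Therefore
\[
H^2\mathcal A+H\int n\cdot\partial V\,dS\le0 .
\]
By Gauss's law the integral is $-m\Omega_{m+1}M_\Sigma$ if $n$ points out of the enclosed region, and has the opposite sign otherwise. All three claims follow.
\end{proof}

In the two limiting cases below, $\phi$ and $q$ are constant on $\Sigma$. The operator in (\ref{L}) is then $-\Delta-q$, so the horizon is strictly stable if $q<0$ and unstable if $q>0$.

\subsection{Isolated black hole}\label{isolated}

For $f=M/r^m$ we have the Reissner-Nordstr\"om-deSitter solution. A sphere has areal radius $R=rV^{1/m}$, and (\ref{theta}) and (\ref{q}) give
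\begin{equation}
1-\frac{M}{R^m}=HR,\qquad r^2q=(m+1)HR\left((m+1)HR-m\right).
\end{equation}
For small $\epsilon$ there is a strictly stable root with $HR\simeq\epsilon^{1/m}$ and an unstable root with $HR\simeq1$. These are the usual black hole and deSitter horizons. They coincide at $HR=m/(m+1)$, where the bound of Proposition~\ref{area} is attained.

\subsection{Uniform string}\label{uniform}

For $f=f_0$, consider a cylinder of radius $\rho$ and let $p=-\rho\phi_n=(m-1)f_0/V$. Times $\sigma>0$ correspond to $0<p<m-1$. Since $k=m/\rho$, the horizon condition is $(m+1)\eta\rho=m-\gamma p$. Solving for the radius and the time in terms of $p$ gives
\begin{equation}\label{cyl}
\rho_0=\frac{p\,(m-\gamma p)^m}{(m-1)(m+1)^m\nu_m}\,\frac{L}{\epsilon},\qquad
\sigma_0=\frac{m-1-p}{p}\,\frac{\mu}{\rho_0^{m-1}} .
\end{equation}
For $m=2$ and $p=1$ this is the limiting radius $L/36\pi\epsilon$ found in \cite{KST}. With $|A|^2=m/\rho^2$, equation (\ref{q}) becomes
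\begin{equation}\label{P}
\rho^2q=P(p)\equiv\gamma^2p^2-(m+2)p+m,\qquad
\min_pP=-\frac{m\,(m^3-4m-4)}{4(m+1)^2}.
\end{equation}
The minimum is at $p=(m+2)/2\gamma^2$, which is less than $m/2$ and so lies in $(0,m-1)$. For $m=2$ the minimum is $2/9$, and all the cylinders are unstable. For every $m\ge3$ it is negative. This suggests that five dimensions are special, and we now show that they are.

\section{Apparent horizons in five dimensions}\label{five}

In this section $m=2$, and all horizons lie on cosmological slices. Our findings are as follows.

\begin{enumerate}
\item {\bf Topology:} For any sources and at any time, every black hole horizon is a $3$-sphere.
\item {\bf Trapped surfaces:} No wrapped trapped surface is enclosed by an untrapped one.
\item {\bf Size:} For $\epsilon\le1/16$, the KKdS black hole has a horizon inside $r<L/2$ at all times with $a^2\ge0$.
\item {\bf Fate:} For every $\epsilon$, the KKdS black hole has no black hole horizon left once $a^2\le-\pi^2M/L^2$.
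\end{enumerate}

\subsection{All black hole horizons are spheres}

\begin{theorem}\label{main}
Let $H>0$, and let $V$ be any positive harmonic function on an open subset of $\R^4$ or $\R^3\times S^1$. Every stable apparent horizon in the slice with metric $h_{ab}=V\delta_{ab}$ and extrinsic curvature $-Hh_{ab}$, whether embedded or only immersed, is diffeomorphic to $S^3$.
\end{theorem}

We use three classical facts. Every nontrivial free homotopy class of loops in a closed Riemannian manifold contains a shortest member, which is a smooth closed geodesic. Every smooth regular closed curve in a Euclidean space has total curvature at least $2\pi$ \cite{Fenchel}. Every closed simply connected $3$-manifold is diffeomorphic to $S^3$ \cite{Perelman}. The last of these is not needed to exclude strings and rings.

\begin{proof}
\emph{Step 1: eliminating the gradient of $V$.} For $m=2$ we have $\gamma=3/2$, and (\ref{q}) can be written
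\begin{equation}\label{q5}
q=|A|^2-\tfrac49k^2+\tfrac19(9\eta-k)^2 .
\end{equation}
The gradient terms in (\ref{basic}) equal $\frac58|\nabla\zeta|^2+\frac32|\nabla\phi-\frac12\nabla\zeta|^2$. Dropping the second square and setting $\psi=\frac98\zeta$, we obtain
\begin{equation}\label{psi}
-\Delta\psi\ \ge\ \tfrac98\,q+\tfrac59|\nabla\psi|^2 .
\end{equation}

\emph{Step 2: a pointwise bound.} Let $e$ be a unit vector tangent to $\Sigma$. Write $Ae=\alpha e+v$ with $v\perp e$, and let $\beta=k-\alpha$ be the trace of $A$ on the plane orthogonal to $e$. Then $|A|^2\ge\alpha^2+2|v|^2+\frac12\beta^2$. The base is flat, so the Gauss equation gives $\Ric(e,e)=\alpha\beta-|v|^2$. When we combine these with (\ref{q5}), the term $\alpha\beta$ in the Ricci curvature cancels the one coming from $-\frac12k^2$, and $|v|^2$ has the positive coefficient $\frac54$. Thus
\[
\tfrac98\,q+\Ric(e,e)\ \ge\ \tfrac58\alpha^2+\tfrac1{16}\beta^2+\tfrac18(9\eta-\alpha-\beta)^2 .
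\]
By the Cauchy-Schwarz inequality,
\[
(9\eta)^2\le(8+16+8)\left(\tfrac18\alpha^2+\tfrac1{16}\beta^2+\tfrac18(9\eta-\alpha-\beta)^2\right).
\]
Hence
\begin{equation}\label{pointwise}
\tfrac98\,q+\Ric(e,e)\ \ge\ \tfrac12\alpha^2+\tfrac{81}{32}\eta^2 .
\end{equation}

\emph{Step 3: a shortest weighted loop.} Suppose that $\Sigma$ is not simply connected, and take any nontrivial free homotopy class. Let $c$ minimize $\oint e^\psi dl$ in this class. It exists because this functional is the length in a conformally related metric. Here $l$ is Euclidean arc length, and a prime will denote the derivative with respect to $l$. Let $e$ be the unit tangent of $c$ and $\kappa=\nabla_ee$ its curvature vector within $\Sigma$. The symbol $\perp$ denotes projection onto the plane in $T\Sigma$ orthogonal to $e$.

Vary $c$ to $\exp_c(sX)$ with $X\perp e$, using the exponential map of the unweighted metric on $\Sigma$. At $s=0$ the first two derivatives of the speed are $-X\cdot\kappa$ and $|X'^\perp|^2-\mathrm{sec}(X,e)|X|^2$, where $\mathrm{sec}$ is the sectional curvature. Those of $e^\psi$ are $e^\psi X\cdot\nabla\psi$ and $e^\psi(\nabla^2\psi(X,X)+(X\cdot\nabla\psi)^2)$. The first variation therefore gives $\kappa=(\nabla\psi)^\perp$, and the second gives
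\begin{equation}\label{second}
0\le\oint e^\psi\left(|X'^\perp|^2-\mathrm{sec}(X,e)|X|^2+\nabla^2\psi(X,X)-(X\cdot\kappa)^2\right)dl .
\end{equation}

Since $\Sigma$ has a global normal in an orientable base, it is orientable. Parallel transport once around $c$ in the normal bundle of $c$ is therefore a rotation of a plane, through an angle $-\vartheta$ that we may choose with $|\vartheta|\le\pi$. Let $\omega$ be any smooth function on $c$ with $\oint\omega\,dl=\vartheta$. Rotating a parallel frame at the rate $\omega$ produces a periodic orthonormal frame $E_1,E_2$ of the normal bundle, with $E_1'^\perp=\omega E_2$ and $E_2'^\perp=-\omega E_1$. For $X_i=e^{-\psi/2}E_i$ we have
\[
e^\psi\sum_i|X_i'^\perp|^2=\tfrac12\psi'^2+2\omega^2,\qquad
\sum_i\nabla^2\psi(E_i,E_i)=\Delta\psi-\psi''+|\kappa|^2 .
\]
Add the inequalities (\ref{second}) for $X_1$ and $X_2$. The terms in $|\kappa|^2$ cancel and $\psi''$ integrates to zero, leaving
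\[
0\le\oint\left(\tfrac12\psi'^2+2\omega^2+\Delta\psi-\Ric(e,e)\right)dl .
\]
Now insert (\ref{psi}) and (\ref{pointwise}), and use $|\nabla\psi|^2=\psi'^2+|\kappa|^2$ and $\frac59>\frac12$. The result is
\begin{equation}\label{G}
\oint G\,dl\le4\oint\omega^2dl,\qquad G\equiv|\kappa|^2+\alpha^2+\tfrac{81}{16}\eta^2>0 .
\end{equation}

\emph{Step 4: the total curvature.} Let $I=\oint\sqrt G\,dl$ and choose $\omega=\vartheta\sqrt G/I$. Then (\ref{G}) says $I^2\le4\vartheta^2\le 4\pi^2$. The curvature $\kappa_0$ of $c$, regarded as a curve in the flat base, satisfies $\kappa_0^2=|\kappa|^2+\alpha^2$. We have shown that the minimizer in every nontrivial class obeys
\begin{equation}\label{total}
\oint\sqrt{\kappa_0^2+\left(\tfrac94\eta\right)^2}\;dl\ \le\ 2\pi .
\end{equation}

Suppose some loop in $\Sigma$ winds around the compact direction. Its $N$-fold iterate defines a nontrivial class, all of whose members have Euclidean length at least $NL$. Since $\eta$ has a positive minimum on $\Sigma$, this violates (\ref{total}) for large $N$. So no loop winds, and $c$ lifts to a closed curve in $\R^4$. But then $\oint\kappa_0\,dl\ge2\pi$, which again violates (\ref{total}) because $\eta>0$. Hence $\Sigma$ is simply connected, and is a $3$-sphere.
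\end{proof}

The sources entered only through (\ref{harmonic}), which was needed only on $\Sigma$. The theorem therefore applies equally to the ring sources of \cite{Kimura}. The ring shaped sections of the event horizon found there are never accompanied by a stable ring shaped apparent horizon on the same slices. It also shows that all the smooth wrapped apparent horizons of \cite{KST}, including the wavy ones, are unstable.

\subsection{Wrapped trapped surfaces}

One can restate the prohibition without mentioning stability. We use the existence theorem of Andersson, Metzger and Eichmair \cite{AME}, in the following form. Let a compact connected region in an initial data set of dimension at most seven have an inner boundary with $\theta<0$ and an outer boundary with $\theta>0$, the normals pointing from the inner side toward the outer. Then its interior contains a smooth embedded hypersurface, homologous to the inner boundary, each component of which is a stable apparent horizon.

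\begin{corollary}\label{trapped}
Let $\Omega_1$ and $\Omega_2$ be bounded domains in $\R^3\times S^1$ with smooth connected boundaries and $\overline\Omega_1\subset\Omega_2$. Let $V$ be positive and harmonic near $\overline\Omega_2\setminus\Omega_1$. If $\theta<0$ on $\partial\Omega_1$ and $\theta>0$ on $\partial\Omega_2$, then $\overline\Omega_1$ is enclosed by a spherical black hole horizon lying in $\Omega_2$, and $\overline\Omega_1$ does not wrap.
\end{corollary}

\begin{proof}
A generic path from $\Omega_1$ to infinity crosses the hypersurface given by the existence theorem an odd number of times. So some component $\Sigma$ encloses $\overline\Omega_1$, and by Theorem~\ref{main} it is a $3$-sphere. Its lifts to $\R^4$ are disjoint translates of one closed hypersurface. The regions they bound have equal volume, so they cannot be nested and must be disjoint. Each therefore projects homeomorphically onto the region enclosed by $\Sigma$, which consequently does not wrap.
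\end{proof}

\subsection{Size and fate of the localized horizon}

We now specialize to the single KKdS black hole (\ref{array}).

\begin{theorem}\label{local}
(a) If $\epsilon\le1/16$, every slice with $\sigma\ge0$ contains a spherical black hole horizon that encloses the pole and lies in $r<L/2$. At all points of this horizon,
\begin{equation}\label{radius}
r^2=\frac{M\epsilon^{1/2}}{\sigma+\pi^2M/3L^2}\left(1+O(\epsilon^{1/2})\right)
\end{equation}
as $\epsilon\to0$, uniformly in $\sigma\ge0$.

(b) For any $\epsilon$, no slice with $\sigma\le-\pi^2M/L^2$ contains a black hole horizon.
\end{theorem}

The leading term in (\ref{radius}) is the approximate radius obtained in \cite{KST}. The range in (a) includes the value $\epsilon=0.04$ used in the numerical work there.

\begin{proof}
Use units with $M=L=1$, so that $H=\epsilon^{1/2}$. Let $f_1=f-r^{-2}$ be the contribution of the images, and define
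\[
Y=r^2(\sigma+f_1),\qquad W=\sigma+f_1+\tfrac12r\,\partial_rf_1 .
\]
By (\ref{theta}), the coordinate sphere centered on the pole and passing through a given point has expansion
\begin{equation}\label{sph}
\tfrac13\theta_{\rm sph}=\frac{r^2W}{(1+Y)^{3/2}}-\epsilon^{1/2}
\end{equation}
at that point. In the appendix we prove that
\begin{align}
&r^2W\ge\tfrac45Y,\qquad Y_0\le Y\le\tfrac{25}{9}Y_0 &&\text{for }\sigma\ge0,\ r\le\tfrac12,\label{est1}\\
&W\le\sigma+\pi^2 &&\text{for }|w|\le\tfrac12,\label{est2}
\end{align}
where $Y_0(r)=\sigma r^2+\pi r\coth\pi r-1$.

(a) The function $Y_0$ increases from zero, and $Y_0(\frac12)>0.71$. There is thus an $r_1<\frac12$ with $Y_0(r_1)=0.7$. By (\ref{est1}), $Y<2$ for $r\le r_1$, and $Y\ge0.7$ at $r=r_1$. The function $Y/(1+Y)^{3/2}$ increases on $[0,2]$, and
\[
\left(\frac45\cdot\frac{0.7}{1.7^{3/2}}\right)^2=\frac{0.3136}{4.913}>\frac1{16}.
\]
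So $\theta_{\rm sph}>0$ on the whole sphere $r=r_1$. On the other hand $\theta_{\rm sph}\to-3\epsilon^{1/2}$ as $r\to0$. Corollary~\ref{trapped} now provides a horizon $\Sigma$ in $r<r_1$ enclosing the pole.

Where $r$ is largest on $\Sigma$, the horizon touches a coordinate sphere from inside. Comparing mean curvatures gives $\theta_{\rm sph}\le0$ there. Similarly $\theta_{\rm sph}\ge0$ where $r$ is smallest. At the first point, (\ref{sph}) and (\ref{est1}) give $Y\le\frac54\,3^{3/2}\epsilon^{1/2}$. The two nearest images alone make $f_1\ge8/5$, so both $r^2$ and $y\equiv r^2(\sigma+\pi^2/3)$ are $O(\epsilon^{1/2})$ on all of $\Sigma$, uniformly in $\sigma$. The function $f_1$ is smooth and even near the origin, with $f_1(0)=\pi^2/3$. Hence $Y$ and $r^2W$ are both $y(1+O(r^2))$, and on $\Sigma$
\[
\tfrac13\theta_{\rm sph}=y\left(1+O(\epsilon^{1/2})\right)-\epsilon^{1/2}.
\]
The signs of $\theta_{\rm sph}$ at the two extreme points now bound $y$ from above and below, giving (\ref{radius}).

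(b) By Proposition~\ref{area}, a black hole horizon encloses the pole and has its normal pointing outward. Take its closest point to the pole in the flat metric, represented with $|w|\le\frac12$. There $\theta_{\rm sph}\ge0$, which by (\ref{sph}) requires $W>0$. By (\ref{est2}) this is impossible for $\sigma\le-\pi^2$.
\end{proof}

The finite radius that the horizon reaches as $a\to0$ is therefore not a final state. Black hole horizons are spherical for as long as they exist, and they have disappeared by $\sigma=-\pi^2M/L^2$. This is the time at which the singularity $V=0$ reaches the axis at $w=L/2$ and cuts the circle.

\section{The limits of the Clayton effect}\label{limits}

The cylinders of section~\ref{uniform} have $\rho_0/L$ proportional to $1/\epsilon$. For small mass they lie far from the axis, where the localized black hole resembles a uniform string. We first make this precise.

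Fix $p\in(0,m-1]$, take $\rho_0$ and $\sigma_0$ from (\ref{cyl}), and set $\rho=\rho_0\xi$ and $w=\rho_0z$. Let hats denote $\sigma$, $f$ and $V$ measured in units of $\mu\rho_0^{1-m}$. Up to a constant factor, the metric retains the form (\ref{metric}), with $\hat H=H(\mu\rho_0)^{1/m}$. Both $\hat H$ and $\hat\sigma_0$ depend only on $m$ and $p$. The period of $z$ is $\ell=L/\rho_0$, a fixed multiple of $\epsilon$, and
\begin{equation}\label{riemann}
\hat f=\frac{\ell}{\nu_m}\sum_j\left(\xi^2+(z+j\ell)^2\right)^{-m/2},\qquad \hat f_0=\xi^{1-m}.
\end{equation}

\begin{lemma}\label{perturb}
Fix $\lambda$ and consider the hypersurface $\hat\sigma=\hat\sigma_0+\lambda(\xi-1)$ near $\xi=1$. Suppose that in the uniform string spacetime it is spacelike, and that the expansion $\theta(\xi)$ of its cylinders has $\theta'(1)>0$. Then for sufficiently small $\epsilon$ the same hypersurface in the KKdS black hole spacetime is spacelike and contains a strictly stable apparent horizon of topology $S^m\times S^1$, at $\xi=1+O(\epsilon)$.
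\end{lemma}

\begin{proof}
Let $C_b^i$ denote the functions with bounded continuous derivatives up to order $i$. The sum in (\ref{riemann}) is a Riemann sum for the integral that equals $\hat f_0$. Its error is at most $\ell$ times the total variation of the integrand, and the same is true after differentiation. So $\hat f-\hat f_0=O(\epsilon)$ in $C^3_b$ on the strip $\frac12\le\xi\le2$, $z\in\R$.

Consider surfaces $\xi=1+u(z)$ in the hypersurface, without imposing periodicity. Their expansion is a smooth function of $u,u',u''$ and of the values of $\hat f$ and $\partial\hat f$ on the surface. It thus defines a continuously differentiable map $(u,\hat f)\mapsto\theta$ from a neighborhood of $(0,\hat f_0)$ in $C^2_b\times C^3_b$ to $C^0_b$. This map vanishes at $(0,\hat f_0)$ and does not depend on $\epsilon$. By translation and reflection symmetry in $z$, its derivative with respect to $u$ there is
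\[
u\mapsto-Bu''+\theta'(1)\,u,
\]
where the constant $B>0$ comes from the mean curvature. This operator has an exponentially decaying Green's function and is invertible from $C_b^2(\R)$ to $C_b^0(\R)$. The implicit function theorem gives a locally unique solution of $\theta=0$, with $u=O(\epsilon)$ in $C_b^2$. It is smooth because it solves a regular ordinary differential equation, and it has period $\ell$ by uniqueness. Adding a constant to $u$ changes $\theta$ at the rate $\theta'(1)+o(1)>0$, so the horizon is strictly stable.
\end{proof}

\subsection{Black strings in six or more dimensions}

\begin{theorem}\label{six}
For each $D\ge6$ there is an $\epsilon_D>0$ such that, for $\epsilon<\epsilon_D$, the cosmological slices of the KKdS black hole have the following properties.

(a) At all sufficiently early times there is a black hole horizon of topology $S^{D-2}$, and no black hole horizon wraps.

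(b) During an open interval of later times, with $a>0$, there is a strictly stable black hole horizon of topology $S^{D-3}\times S^1$ that wraps the circle and encloses the pole.
\end{theorem}

\begin{proof}
(a) In the coordinates $a\vec x$, the slices converge smoothly on compact sets away from the pole, as $a\to\infty$, to a slice of the isolated black hole. For small $\epsilon$ this contains the strictly stable sphere of section~\ref{isolated}. Its linearized operator $-\Delta-q$ is invertible, so the sphere persists, and remains strictly stable, for large $a$.

Now let $\Sigma$ be a wrapped black hole horizon. It meets every surface of constant $w$. In the slab $L/4\le w\le3L/4$ both $f$ and $\partial f$ are bounded, so for large $a$ equation (\ref{theta}) gives $|k|\le CaH$ there, with $C$ independent of $a$ and $\Sigma$. By the monotonicity formula \cite{LSimon}, a flat ball of radius $1/aH$ that lies in the slab and is centered on $\Sigma$ contains a flat area of $\Sigma$ of at least $C'(aH)^{-m-1}$, where $C'>0$ depends only on $C$ and $m$. Since $V^\gamma\ge a^{m+1}$, the physical area in the ball is at least $C'H^{-m-1}$. The number of disjoint balls of this kind that can be placed across the slab grows in proportion to $a$. For large $a$ this contradicts Proposition~\ref{area}.

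(b) Since $m\ge3$, by (\ref{P}) we can choose $p\in(0,m-1)$ with $P(p)<0$. Then $\sigma_0>0$, and (\ref{L}) with $u=1$ shows that $\theta'(1)>0$ on the cosmological slice. Lemma~\ref{perturb} with $\lambda=0$ gives the horizon at the radius and time (\ref{cyl}). A small change of $\sigma$ amounts to adding a small constant to $\hat f$, so the same argument covers an open interval of times.
\end{proof}

For example, in $D=6$ we may take $p=1$, for which $P=-2/9$. The wrapped horizon is then at $\rho\simeq125L/6912\epsilon$. A common horizon of this kind is the usual signal that black holes have coalesced \cite{NSH}, and is the object that was searched for in \cite{KST}.

\subsection{Other slicings in five dimensions}

Apparent horizons depend on the slicing. Theorem~\ref{main} concerns the cosmological slices used in \cite{KST}, and this restriction cannot be removed.

\begin{proposition}\label{tilt}
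For $D=5$ and sufficiently small $\epsilon$, the KKdS black hole spacetime has a spacelike hypersurface containing a strictly stable, wrapped apparent horizon of topology $S^2\times S^1$.
\end{proposition}

\begin{proof}
Take $m=2$ and $p=1$, so that $\hat\sigma_0=0$ and $\hat H=1/6$. In the uniform string spacetime, the cylinder at $(\hat\sigma,\xi)$ has expansion
\[
\theta=\frac12\left[\frac{1+4\hat\sigma\xi}{\xi^{1/2}(1+\hat\sigma\xi)^{3/2}}-1\right]
=\frac{5\hat\sigma-(\xi-1)}{4}+\dots
\]
near $(0,1)$. A change of slicing multiplies this by a positive function. The radial part of the metric at $(0,1)$ is $-9\,d\hat\sigma^2+d\xi^2$. The hypotheses of Lemma~\ref{perturb} therefore hold for $1/5<\lambda<1/3$.
\end{proof}

This range of slopes exists because the cylinders sweep out a spacelike hypersurface at late times, as was noticed in the appendix of \cite{KST}.

\subsection{Cosmic censorship}

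According to (\ref{Fsq}), the Maxwell invariant of the uniform string diverges as $\rho^{-2/m}$ on the axis, in every dimension. Theorem~\ref{six} thus shows that a singular uniform string does not prevent a wrapped horizon from forming. Nor does the failure to merge in five dimensions protect distant observers.

\begin{proposition}\label{censor}
Consider the region $V>0$ of the five dimensional KKdS black hole, with any $\epsilon>0$.

(a) The coordinate $\rho$ is bounded along every future directed causal curve issuing from a point.

(b) Every observer at fixed $\vec x$ off the axis eventually sees the singularity at $V=0$.
\end{proposition}

\begin{proof}
In units with $M=L=1$ the sum (\ref{array}) is \cite{Myers,KST}
\[
f=\frac{\pi}{\rho}\,\frac{\sinh2\pi\rho}{\cosh2\pi\rho-\cos2\pi w}\ \ge\ \frac{\pi\tanh\pi\rho}{\rho}.
\]
Along a future directed causal curve, (\ref{metric}) gives
\begin{equation}\label{causal}
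-d\sigma\ge2HV^{3/2}\,dl,
\end{equation}
where $l$ is the Euclidean length of its projection to the base, measured from the initial point.

(a) Suppose that $\rho$ is unbounded, and hence so is $l$. Since $f\to0$ at large $\rho$, while $\sigma>-f$ and $\sigma$ decreases, we must have $\sigma>0$ along the whole curve. Using $V\ge\sigma$ in (\ref{causal}) gives $d(\sigma^{-1/2})\ge H\,dl$, so $\sigma\le(Hl)^{-2}$. But $\rho\le\rho(0)+l$, so we also have $V\ge f\ge C/(1+l)$ for some $C>0$. Integrating (\ref{causal}) from $l$ to infinity then gives $\sigma\ge4HC^{3/2}(1+l)^{-1/2}$. The two bounds conflict at large $l$.

(b) Along the observer's worldline $V$ decreases to zero. From a point on it, follow the null curve of increasing $\rho$, at fixed $w$ and angles, into the past. Along this curve
\[
\frac{dV}{d\rho}=2HV^{3/2}+\partial_\rho f .
\]
By (\ref{array}) we have $\partial_\rho f<0$ off the axis, so $\partial_\rho f\le-2C<0$ on the unit interval of $\rho$ beginning at the observer. Start late enough that $V<C$ and $2HV^{3/2}<C$. Then $dV/d\rho<-C$ along the curve, and it reaches $V=0$ within that interval. By (\ref{Fsq}) its endpoint is singular.
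\end{proof}

For finitely many light black holes in $\R^4$, the event horizon separates the light rays that escape to large radius from those that do not \cite{BHKT,KITY}. By part (a) no rays escape in the KKdS spacetime, so it has no event horizon in that sense. However small $\epsilon$ is, it resembles the overmassive configurations of \cite{BHKT}, in which a naked singularity forms. This is natural, since the periodic array has infinite total mass.

The Clayton effect is thus a property of stable surfaces in the five dimensional cosmological slices, where it holds without exception. We have not shown that the spherical horizon is unique, nor excluded that some spherical horizon outside the ball of Theorem~\ref{local} touches itself around the circle. The constants $1/16$ and $\pi^2$ in that theorem are not claimed to be optimal.

\appendix
\section{Estimates for the periodic array}

We prove (\ref{est1}) and (\ref{est2}), with $M=L=1$. Pair the images at $w=\pm j$, and write
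\[
f_1=\sum_{j\ge1}b_j,\qquad b_j=\frac1{d_+}+\frac1{d_-}=\frac{2(j^2+r^2)}{(j^2+r^2)^2-4j^2w^2},\qquad d_\pm=j^2+r^2\pm2jw .
\]
Let $r\le\frac12$ and $\sigma\ge0$. Since $0\le w^2\le r^2$,
\[
\frac{2}{j^2+r^2}\le b_j\le\frac{2}{j^2+r^2}\left(\frac{j^2+r^2}{j^2-r^2}\right)^2\le\frac{25}{9}\cdot\frac{2}{j^2+r^2}.
\]
The identity $\sum_{j\ge1}2r^2/(j^2+r^2)=\pi r\coth\pi r-1$ now gives $Y_0\le Y\le\frac{25}9Y_0$. Next, $W=\sigma+\sum_{j\ge1}W_j$, where
\begin{equation}\label{Wj}
W_j=\left(1+\tfrac12r\partial_r\right)b_j=\sum_\pm\frac{j^2\pm jw}{d_\pm^2}
=\frac{b_j}2+\frac{j^2-r^2}{2}\sum_\pm\frac1{d_\pm^2}.
\end{equation}
We have $\sum_\pm d_\pm^{-2}\ge b_j^2/2\ge b_j/(j^2+r^2)$, and so $W_j\ge j^2b_j/(j^2+r^2)\ge\frac45b_j$. This completes the proof of (\ref{est1}).

Now let $|w|\le\frac12$, with $\rho$ and $\sigma$ arbitrary. The numerators $j^2\pm jw$ in (\ref{Wj}) are positive and $d_\pm\ge(j\pm w)^2$, so $W_j\le\sum_\pm j/(j\pm w)^3$. This bound is even and convex in $w$, and is therefore largest at $w=\frac12$. Thus
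\[
W-\sigma\le\sum_{j\ge1}\left[\frac{j}{(j+\frac12)^3}+\frac{j}{(j-\frac12)^3}\right]=\sum_{j\ge0}\frac{2}{(j+\frac12)^2}=\pi^2,
\]
which is (\ref{est2}).

\end{document}
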